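\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\jobs}{\mathcal{J}}
\newcommand{\machines}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\cost}{cost}

\title{A Short Analysis of Unrelated Machine Scheduling\\ with Uniform Smith Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalaitzis, Svensson and Tarnawski studied weighted completion time on unrelated
machines when the weight of each job equals its processing time. They proved
that Shmoys--Tardos rounding of the Configuration-LP loses a factor of at most
$(1+\sqrt2)/2$, and that this factor is tight. Their proof, like the later one
by Feng, Hu and Li, transforms an arbitrary instance until it takes a special
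form.

We give a direct proof in which nothing is transformed. On each machine we
compare the load before and after rounding through its second moment about one
well-chosen point. The comparison uses linearity of expectation and two
elementary inequalities. One of them is equivalent to an inequality that von
Aspern, Schulz and Vairo recently used for identical machines; we obtain it from
Cauchy--Schwarz. The other also certifies optimality in the tight example.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of $R||\sum w_jC_j$ consists of machines $\machines$ and jobs
$\jobs$, where job $j$ has weight $w_j$ and needs time $p_{ij}$ if it runs on
machine $i$. The task is to assign and order the jobs so that $\sum_j w_jC_j$ is
as small as possible, $C_j$ being the time at which $j$ finishes. Only the
assignment is difficult, since each machine should run its jobs by
non-increasing \emph{Smith ratio} $w_j/p_{ij}$~\cite{Smi56}. The approximation
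ratio $3/2$ of Skutella~\cite{Sku01} and of Sethuraman and
Squillante~\cite{SS99} stood until the work of Bansal, Srinivasan and
Svensson~\cite{BSS16}. Later improvements include $1.36+\eps$ by Li~\cite{Li25}
and $1.3168+\eps$ in a preprint of Tong and Xu~\cite{TX26}.

Kalaitzis, Svensson and Tarnawski~\cite{KST17} introduced the case of uniform
Smith ratios, written $R||\sum p_jC_j$. Here each job has a \emph{size} $p_j$,
its weight is $w_j=p_j$, and $p_{ij}\in\{p_j,\infty\}$. They showed that applying
the rounding of Shmoys and Tardos~\cite{ST93} to the Configuration-LP gives the
ratio
\[
  \rho=\frac{1+\sqrt2}{2}<1.21 .
\]
Their analysis encodes the LP solution and the rounded solution as two step
functions. It then reshapes both in several stages, by swapping, splitting,
moving and resizing jobs, until a function of three variables remains to be
maximized. Feng, Hu and Li~\cite{FHL26} gave a simpler analysis, which passes to
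an auxiliary instance on identical machines and modifies that instance. Can the
two solutions be compared as they stand?

\subsection{Our results}

We show that they can, and obtain a short proof of the main theorem
of~\cite{KST17}.

\begin{theorem}[Kalaitzis, Svensson and Tarnawski]\label{thm:main}
For every $\eps>0$, solving the Configuration-LP approximately and applying
Shmoys--Tardos rounding is a polynomial-time $(\rho+\eps)$-approximation
algorithm for $R||\sum p_jC_j$. The ratio is tight: for some instance and some
optimal solution of its Configuration-LP, every schedule that the rounding can
return costs at least $\rho-\eps$ times the optimum.
\end{theorem}

As in~\cite{KST17}, the lower bound specifies which optimal LP solution is
rounded. The upper bound is proved for one machine at a time, so the analysis
also covers machine-dependent sizes and weights, provided that the Smith ratio
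is constant on each machine.

The idea is as follows. On a fixed machine, the LP and the rounding each define
a random set of jobs, and the two sets have the same marginals. Consequently
their expected costs differ by half the difference between the second moments of
their loads, and these moments may be taken about any point $h$. For the LP, the
second moment is bounded below by a sum over individual jobs, which the
marginals let us transfer to the rounded set. The rounded load always lies
between a fixed number $r$ and $r$ plus the size of its largest job. For
$h=\sqrt2\,r$, this gives the required upper bound on its second moment.

\subsection{Relation to Earlier Proofs}

The constant $\rho$ first arose in the analysis by Kawaguchi and
Kyan~\cite{KK86} of list scheduling on identical machines, which
Schwiegelshohn~\cite{Sch11} later shortened. The work closest to ours is a new
proof of that bound by von Aspern, Schulz and Vairo~\cite{ASV26}. Our
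Lemma~\ref{lem:upper} is a rearrangement of the per-machine inequality in the
proof of their Theorem~2, with the same constant $\sqrt2$, so its statement is
theirs. They verify it by normalizing, using monotonicity and completing a
square; we derive it from Cauchy--Schwarz. They do not analyze the rounding for
unrelated machines.

Lemma~\ref{lem:bucket} is a standard property of Shmoys--Tardos rounding. It
appears in~\cite{KST17} as a consequence of the bucket structure, and in Feng
and Li~\cite{FL24} as envy-freeness up to one item. Affine bounds indexed by a
level $h$ occur in~\cite[Lemma~1]{ASV26} and underlie the relaxations
of~\cite{FHL26}; both papers reach them through water-filling. Our tight example
is that of~\cite{KST17} with integer parameters.

One could prove the upper bound by combining~\cite{FHL26} with~\cite{ASV26}.
That route would clone each machine into an identical-machines instance, define
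the water-filling bound for it, justify this bound by an exchange argument, and
then linearize it. Our contribution is to replace these four steps by
Lemma~\ref{lem:lower} and linearity of expectation. This is possible because the
lemma holds for every set of jobs separately and its lower bound is additive
over the jobs.

\subsection{Outline}

Sections~\ref{sec:lp} and~\ref{sec:alg} recall the relaxation and the rounding.
Section~\ref{sec:analysis} proves both parts of Theorem~\ref{thm:main}.
Section~\ref{sec:compact}, which that proof does not use, shows that a
polynomial-size LP can take the place of the Configuration-LP.

\section{The Configuration-LP}\label{sec:lp}

Let $\jobs_i$ be the set of jobs that machine $i$ can process. We assume that
every job belongs to some $\jobs_i$ and that all sizes are positive, as jobs of
size zero affect nothing. Write $p(S)=\sum_{j\in S}p_j$ for the \emph{load} of a
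set $S$, and $u_+=\max\{u,0\}$. If one machine runs $S$ in any order, then
$\sum_{j\in S}p_jC_j$ contains each square $p_j^2$ once and the product of the
sizes of each pair of jobs once. It therefore equals
\begin{equation}\label{eq:cost}
  \cost(S)=\frac12\Bigl(p(S)^2+\sum_{j\in S}p_j^2\Bigr).
\end{equation}

The Configuration-LP chooses for each machine $i$ a probability distribution on
the sets $S\subseteq\jobs_i$, the empty set included:
\[
\begin{aligned}
  \min\quad & \sum_{i}\sum_{S} y_{iS}\cost(S)\\
  \text{s.t.}\quad & \sum_{S}y_{iS}=1\quad\forall i\in\machines,\qquad
  \sum_{i}\sum_{S\ni j}y_{iS}=1\quad\forall j\in\jobs,\qquad y\ge0 .
\end{aligned}
\]
Schedules are its integral solutions. Sviridenko and Wiese~\cite{SW13} proved
that, for every $\eps>0$, a feasible solution of value at most $1+\eps$ times
the LP optimum can be computed in polynomial time.

\section{The Rounding Algorithm}\label{sec:alg}

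Given a feasible solution $y$, the rounding of~\cite{ST93,KST17} proceeds as
follows.

\begin{enumerate}
\item Compute the marginals $x_{ij}=\sum_{S\ni j}y_{iS}$.
\item For each machine $i$, lay out the jobs on the real line, starting at $0$
and in non-increasing order of size, as consecutive intervals of lengths
$x_{ij}$. The \emph{buckets} of $i$ are the intervals $[t-1,t)$ for
$t=1,\dots,\lceil\sum_jx_{ij}\rceil$. Let $z_{it,j}$ be the length of the overlap
between bucket $t$ and job $j$. If it is positive, we say that $j$ \emph{meets}
the bucket.
\item Write $z$ as a convex combination of matchings between buckets and jobs.
Draw a matching according to the coefficients, and give each job to the machine
that owns its bucket.
\end{enumerate}

In $z$, every job has total weight $1$. So does every bucket, except that the
last bucket of a machine may have less. Thus $z$ lies in the bipartite matching
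polytope, and a decomposition into polynomially many matchings can be found in
polynomial time~\cite[Theorem~6.5.11]{GLS93}. A matching with positive
coefficient uses only edges in the support of $z$ and covers every vertex of
total weight $1$. Hence all jobs are assigned, and:
\begin{itemize}
\item[(a)] job $j$ goes to machine $i$ with probability $\sum_tz_{it,j}=x_{ij}$;
\item[(b)] each bucket receives exactly one job, which meets it, except that the
last bucket of a machine may stay empty.
\end{itemize}
Taking the cheapest matching of the decomposition makes the algorithm
deterministic and costs no more than the expectation.

\section{Analysis}\label{sec:analysis}

Fix a machine $i$. Let $C$ be a random set with $\Pr[C=S]=y_{iS}$, and let $A$
be the random set that the algorithm gives to $i$. The LP pays $\E\cost(C)$ on
this machine and the algorithm pays $\E\cost(A)$. By~(a), every function
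$\varphi$ satisfies
\begin{equation}\label{eq:marginals}
  \E\sum_{j\in A}\varphi(p_j)=\E\sum_{j\in C}\varphi(p_j).
\end{equation}
The approximation guarantee comes from the following bound.

\begin{theorem}\label{thm:machine}
$\E\cost(A)\le\rho\,\E\cost(C)$.
\end{theorem}

\subsection{The Bucket Structure}

Let $a$ denote the largest size in $A$, with $a=0$ if $A$ is empty.

\begin{lemma}\label{lem:bucket}
There is a non-random number $r\ge0$ such that $p(A)-a\le r\le p(A)$ in every
outcome.
\end{lemma}

\begin{proof}
Let the machine have $k$ buckets; if $k=0$, take $r=0$. Let $a_t$ be the size of
the job in bucket $t$, with $a_k=0$ if the last bucket is empty. For $t<k$, let
$b_t$ be the smallest size of a job that meets bucket $t$. By~(b) and the order
of the jobs, $a_{t+1}\le b_t\le a_t$. In particular $a_1=a$, and summing over
$t<k$ proves the claim for $r=b_1+\dots+b_{k-1}$.
\end{proof}

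\subsection{Two Inequalities}

We bound the squared distance between a load and a point $h$, first from below
and then from above. Put $\theta=\sqrt2-1$, so that
$1-\theta^2=2(\sqrt2-1)=1/\rho$.

\begin{lemma}\label{lem:lower}
For every set $S$ of jobs and every $h\ge0$,
\[
  (p(S)-h)^2\ge\sum_{j\in S}(p_j-h)_+^2 .
\]
\end{lemma}

\begin{proof}
If no size in $S$ exceeds $h$, the right side is zero. Otherwise
$p(S)-h\ge\sum_{j\in S}(p_j-h)_+$, and the square of a sum of nonnegative numbers
is at least the sum of their squares.
\end{proof}

\begin{lemma}[cf.~\cite{ASV26}]\label{lem:upper}
Let $L,a,r\ge0$ satisfy $L-a\le r\le L$, and let $h=\sqrt2\,r$. Then
\[
  (L-h)^2\le(a-h)_+^2+\theta^2(a^2+L^2).
\]
\end{lemma}

\begin{proof}
If $L\le h$, then $h\le\sqrt2\,L$ gives $0\le h-L\le\theta L$, which suffices.
If $L>h$, then $h\ge\sqrt2\,(L-a)$ gives
\[
  0<2(L-h)\le 2L-h-\sqrt2\,(L-a)=(a-h)+\theta a+\sqrt2\,\theta L .
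\]
The right side is at most the inner product of $(1,1,\sqrt2)$, a vector of
length $2$, with $\bigl((a-h)_+,\theta a,\theta L\bigr)$. The claim follows from
Cauchy--Schwarz.
\end{proof}

\subsection{The Upper Bound}

\begin{proof}[Proof of Theorem~\ref{thm:machine}]
Take $r$ from Lemma~\ref{lem:bucket} and let $h=\sqrt2\,r$. The difference
\[
  2\cost(S)-(p(S)-h)^2=\sum_{j\in S}(p_j^2+2hp_j)-h^2
\]
has the same expectation for $S=A$ and for $S=C$, by~\eqref{eq:marginals}.
Therefore
\begin{align*}
  2\,\E\cost(A)-2\,\E\cost(C)
  &=\E(p(A)-h)^2-\E(p(C)-h)^2\\
  &\le\E(p(A)-h)^2-\E\sum_{j\in C}(p_j-h)_+^2
     &&\text{by Lemma~\ref{lem:lower}}\\
  &=\E\Bigl[(p(A)-h)^2-\sum_{j\in A}(p_j-h)_+^2\Bigr]
     &&\text{by~\eqref{eq:marginals}}\\
  &\le\theta^2\,\E\bigl[a^2+p(A)^2\bigr]
     &&\text{by Lemmas~\ref{lem:bucket} and~\ref{lem:upper}}\\
  &\le2\theta^2\,\E\cost(A)
     &&\text{by~\eqref{eq:cost}.}
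\end{align*}
Since $1-\theta^2=1/\rho$, this is the claim.
\end{proof}

\subsection{Tightness}

\begin{lemma}\label{lem:tight}
For every $\eps>0$ there is an instance, with an optimal Configuration-LP
solution, on which every outcome of the rounding costs at least $\rho-\eps$
times the optimum.
\end{lemma}

\begin{proof}
Let $s$ be a large integer and $m=\lceil\sqrt2\,s\rceil$. Take $m$ machines,
$m-s$ large jobs of size $m+s$, and $ms$ unit jobs. Every job may run on every
machine. Let $\sigma$ be a schedule that puts each large job on a machine of its
own and $m$ unit jobs on each of the other $s$ machines. Its cost is
\[
  (m-s)(m+s)^2+\tfrac12sm(m+1)=\bigl(2+\sqrt2+o(1)\bigr)s^3 .
\]
By~\eqref{eq:cost} and the LP constraints, the value of a feasible $y$ is
$\frac12\sum_{i,S}y_{iS}(p(S)-m)^2$ plus a constant independent of $y$. By
Lemma~\ref{lem:lower} with $h=m$, this sum is at least
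$\frac12\sum_{j\in\jobs}(p_j-m)_+^2$, and $\sigma$ attains equality. So $\sigma$
is optimal both as a schedule and as an LP solution. The average of its $m$
cyclic shifts over the machines is then an optimal LP solution too.

Round this average, whose marginals all equal $1/m$. On each machine the large
jobs occupy length $(m-s)/m<1$, so they meet only the first bucket. The unit
jobs occupy length $s$, so they fill buckets $2,\dots,s$. By~(b), every machine
receives at least $s-1$ unit jobs, and the large jobs go to distinct machines.
Running the unit jobs first, we see that the cost is at least
\[
  (m-s)(m+s)(m+2s-1)+\tfrac12ms(s-1)=\bigl(2+\tfrac32\sqrt2+o(1)\bigr)s^3 .
\]
Finally, $2+\frac32\sqrt2=\rho\,(2+\sqrt2)$.
\end{proof}

To obtain Theorem~\ref{thm:main}, solve the LP within a factor $1+\eps/2$ and
sum Theorem~\ref{thm:machine} over the machines. The ratio is at most
$\rho(1+\eps/2)\le\rho+\eps$, and Lemma~\ref{lem:tight} gives the lower bound.

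\section{Avoiding the Configuration-LP}\label{sec:compact}

Feng, Hu and Li~\cite{FHL26} showed that a compact relaxation already gives the
ratio $\rho+\eps$. Our lemmas yield this as well, using their device of
restricting $h$ to a geometric grid. Thus the existence of a
$(\rho+\eps)$-approximation does not depend on the solver of~\cite{SW13}.

Scale the sizes to integers and fix a rational $\delta\in(0,\frac12)$. Let $H$
consist of $0$ and the powers $1,\,1+\delta/2,\,(1+\delta/2)^2,\dots$, up to the
first one that exceeds $2p(\jobs)$. For a fractional assignment $x$ of the jobs
to machines that can process them, define the affine functions
\[
  \ell_{i,h}(x)=\frac12\Bigl(\sum_jx_{ij}\bigl(p_j^2+2hp_j+(p_j-h)_+^2\bigr)-h^2\Bigr).
\]
If $x$ is integral and gives the set $S$ to machine $i$, then
\begin{equation}\label{eq:slack}
  \cost(S)-\ell_{i,h}(x)=\frac12\Bigl((p(S)-h)^2-\sum_{j\in S}(p_j-h)_+^2\Bigr),
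\end{equation}
which is nonnegative by Lemma~\ref{lem:lower}. Hence minimizing $\sum_ic_i$ over
$x$ and $c$, subject to $c_i\ge\ell_{i,h}(x)$ for all $i\in\machines$ and
$h\in H$, is a relaxation. It is an LP of polynomial size.

Round an optimal $x$ by Steps 2 and 3, and fix a machine $i$. The number $r$ of
Lemma~\ref{lem:bucket} is an integer between $0$ and $p(\jobs)$, so some $h\in H$
satisfies $\sqrt2\,r\le h\le(\sqrt2+\delta)r$. For this $h$,
Lemma~\ref{lem:upper} holds with $\theta+\delta$ in place of $\theta$: the first
case of its proof now gives $h-L\le(\theta+\delta)L$, and the second case is
unchanged. Apply~\eqref{eq:slack} to the rounded assignment and take
expectations, using~(a). This gives
\[
  \E\cost(A)-c_i\le\E\cost(A)-\ell_{i,h}(x)\le(\theta+\delta)^2\,\E\cost(A).
\]
The approximation ratio is therefore at most $1/(1-(\theta+\delta)^2)$, which
tends to $\rho$ as $\delta\to0$.

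\end{document}
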